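\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\bPhi}{\overline{\Phi}}

\begin{document}

\title{When does the best player win?\\ Exact criteria for the Bradley-Terry model\\ in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ players with i.i.d.\ strengths play a round-robin tournament under the Bradley-Terry rule. Chetrite, Diel and Lerasle showed that the strongest player wins with probability tending to $1$ if the strengths have a second moment and a sufficiently convex tail. We give the necessary and sufficient condition, valid for every distribution of strengths. For a tail that varies regularly with index $-b$, it holds exactly when $b=0$ or $b\ge1$. We also characterize the distributions for which the convergence holds in almost every environment, and those for which the number of potential winners stays bounded. Finally, in the regime where this number was known to be $N^{1-\alpha/2+o(1)}$, we determine the asymptotic law of the winner.
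\end{abstract}

\noindent{\small{\bf Keywords and phrases:} Bradley-Terry model, random environment, round-robin tournament, extreme values, integral test.}

\section{Introduction and Results}

In a round-robin tournament, each pair among $N$ players plays one match. Write $X_{i,j}=1-X_{j,i}$ for the indicator that $i$ beats $j$. The score of $i$ is $S_i=\sum_{j\ne i}X_{i,j}$, and a winner is a player whose score is maximal. We ask when such a tournament succeeds in selecting its strongest participant.

The strengths are drawn from an infinite sequence $U_1,U_2,\dots$ of i.i.d.\ positive random variables. For each $N$, let $V_1\ge\dots\ge V_N$ be the \emph{decreasing} rearrangement of $U_1,\dots,U_N$. Player $i$ has strength $V_i$, so the index of a player is its true rank and player $1$ is the best. Given the strengths, the matches are independent and
\[
\P_V(X_{i,j}=1)=\frac{V_i}{V_i+V_j}\enspace.
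\]
Here $\P_V$ is the quenched probability, conditional on the strengths. The annealed probability, which also averages over the strengths, is denoted by $\P$.

This rule is due to Zermelo \cite{Zer} and to Bradley and Terry \cite{BT}. Random strengths appear in Sire and Redner \cite{SR}, and Ben-Naim and Hengartner \cite{BH} gave heuristics for the number of possible champions in a related model. Our results should be compared with the following works.

\begin{itemize}
\item Chetrite, Diel and Lerasle \cite{CDL} is our starting point (their players are numbered in the opposite order). Let $Q$ be the tail function of the strengths. Their Theorem 1 says that the best player wins with annealed probability tending to $1$ if $\E[U_1^2]<\infty$ and $Q^{1/2-\beta}$ is eventually convex for some $\beta\in(0,1/2)$. They suggest that the moment condition can be weakened, and they point to the quenched statement as a difficulty. When $Q(1-u)=u^{\alpha+o(1)}$ at the endpoint $1$, with $\alpha<2$, their Theorems 2 and 3 show that there are $N^{1-\alpha/2+o(1)}$ potential winners and locate the strength that an extra player needs. We know of no later improvement of these theorems. Subsequent papers treat other questions, such as estimating the law of the strengths \cite{LLV} or the fluctuations of one score \cite{BC}.

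\item Shah and Wainwright \cite{SW} and Chen, Gao and Zhang \cite{CGZ} obtain thresholds for recovering the top $k$ players. These are worst-case results over classes of deterministic parameters, of bounded dynamic range in \cite{CGZ}. Hall and Miller \cite{HM} study how the tail of i.i.d.\ attributes affects the top of a ranking observed with noise.

\item For players of equal strength, Huber \cite{Hub} located the winning score, Malinovsky and Moon \cite{MM} proved that the winner is asymptotically unique, and Malinovsky \cite{Mal} gives the Gumbel limit for general match outcomes. For win-or-lose matches, Theorem~\ref{thm:law} extends these limits to unequal random strengths.

\item Darling \cite{Dar} showed that the largest term dominates an i.i.d.\ sum with slowly varying tail. Pruitt \cite{Pru} proved that it does so almost surely if and only if $\sum_m(1-Q(2^{m+1})/Q(2^m))^2<\infty$. The series in the proof of Theorem~\ref{thm:quenched} is modelled on his, with the dyadic grid replaced by one adapted to the tournament.
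\end{itemize}

In what follows, $U$ and $U'$ are independent copies of $U_1$, with law $\mu$. We put $Q(x)=\P(U>x)$ and $x^*=\sup\{x:Q(x)>0\}\in(0,\infty]$. For $x>0$, let
\[
M(x)=\E\Big[1\wedge\frac Ux\Big]=\frac1x\int_0^xQ(y)\,dy\enspace,\qquad
\delta(x)=\sqrt{\frac{Q(x)}{M(x)}}\in[0,1]\enspace.
\]
The event that the $k$ best players take the first $k$ places, in the right order and without ties, is
\[
O_{N,k}=\Big\{S_1>S_2>\dots>S_k>\max_{j>k}S_j\Big\}\enspace.
\]
Our main result makes no assumption on $\mu$.

\begin{theorem}\label{thm:annealed}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] The tail function satisfies
\begin{equation}\label{W}\tag{$\mathbf W$}
\lim_{x\uparrow x^*}\frac{Q\big(x+x\delta(x)\big)}{Q(x)}=1\enspace.
\end{equation}
\item[(b)] For every $k\ge1$, $\P(O_{N,k})\to1$ as $N\to\infty$.
\item[(c)] $\P(\text{player $1$ is a winner})\to1$.
\item[(d)] $\P(S_1\ge S_2)\to1$.
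\end{enumerate}
\end{theorem}

\begin{remark}
The scale $\delta$ has a simple meaning. A player of strength $x$ is among the leaders when $N$ is of order $1/Q(x)$. Its number of defeats is then of order $NM(x)\approx\delta(x)^{-2}$, so the tournament measures its strength with relative precision $\delta(x)$. Condition \eqref{W} says that a stronger player is unlikely to lie within this margin.
\end{remark}

\begin{remark}\label{rem:rv}
Suppose that $Q$ varies regularly at infinity with index $-b\le0$. Karamata's theorem \cite{BGT} gives $\delta(x)^2\to(1-b)_+$, so the ratio in \eqref{W} tends to $\big(1+\sqrt{(1-b)_+}\big)^{-b}$. Hence the best player wins with probability tending to $1$ if and only if $b=0$ or $b\ge1$. In particular, the answer is not monotone in the heaviness of the tail.

Suppose instead that $x^*=1$ and that $u\mapsto Q(1-u)$ varies regularly at $0$ with a positive index. Then $x\delta(x)\sim\sqrt{Q(x)/\E[U]}$, and \eqref{W} is equivalent to $Q(1-u)=o(u^2)$. This decides the critical index $2$, which is not covered by \cite{CDL}.
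\end{remark}

Convergence in almost every environment is governed by an integral test. With the convention $1/0=\infty$, let
\[
I=\E\left[\frac1{Q(U)^2}\,;\ U\le U'\le U+U\delta(U)\right]\enspace.
\]

\begin{theorem}\label{thm:quenched}
If $I<\infty$, then, $\P$-almost surely, $\P_V(O_{N,k})\to1$ for every $k$. If $I=\infty$, then, $\P$-almost surely, $\limsup_N\P_V(S_2>S_1)>0$. In particular, $\P_V(\text{player $1$ is a winner})\to1$ almost surely if and only if $I<\infty$.
\end{theorem}

Under the convexity hypothesis of \cite{CDL}, both criteria follow from much less than a second moment.

\begin{corollary}\label{cor:convex}
Assume that $Q^{1/2-\beta}$ is convex on $[a_0,\infty)$ for some $\beta\in(0,1/2)$ and $a_0\in(0,x^*)$. If $\E[U]<\infty$, then \eqref{W} holds. If $\E[U\log^\kappa(1+U)]<\infty$ for some $\kappa>1$, then $I<\infty$.
\end{corollary}

\begin{remark}
For $0<x<x^*$, put
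\begin{equation}\label{eq:eps}
\epsilon(x)=1-\frac{Q(x+x\delta(x))}{Q(x)}\enspace.
\end{equation}
When $Q$ is continuous, $I=\int\epsilon\,d\mu/Q$. Both parts of the corollary are sharp on their scales. By Remark~\ref{rem:rv}, the Pareto laws show that no moment of order less than $1$ implies \eqref{W}. If $Q(x)=1/(x(\log x\,\log\log x)^2)$ for large $x$, the convexity hypothesis holds and $\E[U\log(1+U)]<\infty$, but $\epsilon(x)\asymp1/(\log x\,\log\log x)$ and $I=\infty$.

The two criteria also differ for bounded strengths. If $Q(1-u)=u^2\log^{-\kappa}(1/u)$ for small $u$, annealed convergence holds if and only if $\kappa>0$, and quenched convergence holds if and only if $\kappa>2$.
\end{remark}

When \eqref{W} fails, one wants to know how far down the ranking the title can go. Let $R_N$ be a player chosen uniformly among the winners. The next result, again valid for every $\mu$, says when the number of potential winners is bounded.

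\begin{theorem}\label{thm:tight}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] There exist $c\in(0,1]$ and $x_0\in(0,x^*)$ such that
\begin{equation}\label{T}\tag{$\mathbf T$}
Q\big(x+cx\delta(x)\big)\ge cQ(x)\qquad\text{for all }x\in[x_0,x^*)\enspace.
\end{equation}
\item[(b)] $\sup_N\E[R_N]<\infty$.
\item[(c)] The sequence $(R_N)$ is tight under $\P$.
\item[(d)] $\liminf_N\P(R_N=1)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{T} holds, while \eqref{W} fails, for regularly varying tails with $0<b<1$, for bounded laws with $Q(1-u)\sim Cu^2$, and for geometric laws. In these cases $\liminf_N\P(R_N=1)$ lies strictly between $0$ and $1$.
\end{remark}

We finally turn to the regime of Theorems 2 and 3 of \cite{CDL}, under the same hypothesis as theirs.

\begin{Assumption}
We have $x^*=1$ and, for some $\alpha\in[0,2)$,
\begin{equation}\label{A}\tag{$\mathbf A$}
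Q(1-u)=u^{\alpha+o(1)}\qquad\text{as }u\downarrow0\enspace.
\end{equation}
\end{Assumption}

Let $\Phi=1-\bPhi$ be the standard normal distribution function, and put $\vartheta=\E[U/(1+U)^2]$ and $\sigma_N=\sqrt{\vartheta N}$. For $N\ge2$, let $t_N$ be the unique real number such that
\[
N\,\E\big[\bPhi\big(t_N+\sigma_N(1-U)\big)\big]=1\enspace.
\]
Define also
\[
\pi_N(i)=\bPhi\big(t_N+\sigma_N(1-V_i)\big),\quad m_N=\sum_{i=1}^N\frac1{1+V_i},\quad u_N(s)=m_N+\sigma_N\Big(t_N+\frac s{t_N}\Big).
\]

\begin{theorem}\label{thm:law}
Assume \eqref{A}. Then $t_N^2\sim(2-\alpha)\log N$, and the following holds $\P$-almost surely.
\begin{enumerate}
\item[(a)] $\P_V(\text{the winner is unique})\to1$ and $\sum_{i=1}^N|\P_V(R_N=i)-\pi_N(i)|\to0$.
\item[(b)] For every $s\in\R$, $\P_V(\max_iS_i\le u_N(s))\to\exp(-e^{-s})$.
\item[(c)] For every $z\in\R$, an extra player of strength $1+(t_N+z)/\sigma_N$ who joins the tournament wins it with $\P_V$-probability tending to $\Phi(z)$.
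\item[(d)] If $u\mapsto Q(1-u)$ varies regularly at $0$ with index $\alpha\in(0,2)$, then under $\P_V$
\[
\frac{R_N}{r_N}\xrightarrow{\ \text{law}\ }(\Gamma_\alpha)^\alpha,\qquad
r_N=NQ\bigg(1-\frac1{\sqrt{(2-\alpha)\vartheta N\log N}}\bigg)\enspace,
\]
where $\Gamma_\alpha$ has density proportional to $y^{\alpha-1}e^{-y}$ on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (d) gives the exact order behind the estimate $N^{1-\alpha/2+o(1)}$ of \cite{CDL}, and reveals a logarithmic correction. For strengths uniform on $(0,1)$, the rank of the winner is asymptotically exponential with mean $\sqrt{N/((\log2-1/2)\log N)}$. Part (c) gives the width and the profile of the cut-off found in \cite{CDL}.
\end{remark}

Theorems~\ref{thm:annealed}, \ref{thm:quenched} and \ref{thm:tight} rest on the same estimates. They are proved together with Corollary~\ref{cor:convex} in Section~\ref{sec:criteria}. Theorem~\ref{thm:law} is proved in Section~\ref{sec:law}, and the Appendix states the classical tools that we use.

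\section{Proof of Theorems \ref{thm:annealed}, \ref{thm:quenched} and \ref{thm:tight}}\label{sec:criteria}

We compare the players two at a time, with bounds that hold for arbitrary strengths. Averaging the upper bound over the environment produces a double integral $\Lambda_n$, which we estimate on a grid of mesh proportional to $x\delta(x)$. The three sufficient conditions then correspond to
\[
\Lambda_n\to0,\qquad\sum_r\Lambda_{2^r}<\infty\qquad\text{and}\qquad\sup_n\Lambda_n<\infty\enspace.
\]
For the converses, we find environments in which several leading players fall in one cell of the grid, and we exchange two of them.

Note that $M$ is non-increasing and $xM(x)$ is non-decreasing. We write
\[
H_N(x)=\sum_{l=1}^N\Big(1\wedge\frac{U_l}x\Big)\enspace,
\]
which is non-increasing in $x$ and has mean $NM(x)$. The letter $C$ denotes positive constants whose value may change. They may depend on $\mu$ and on the parameters in the hypotheses, but on nothing else.

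\subsection{Comparison of two players}

For $0<x\le y$ and $z>0$, define
\begin{align*}
\psi_{x,y}(z)&=1-\frac1{16}\Big[\Ind{z>y}+\Big(1-\frac xy\Big)^2\Big(1\wedge\frac zx\Big)\Big]\enspace,\\
D(x,y)&=Q(y)+\Big(1-\frac xy\Big)^2M(x)\enspace.
\end{align*}
Thus $1/2\le\psi_{x,y}\le1$, $0\le D\le2$ and $\E[\psi_{x,y}(U)]=1-D(x,y)/16$.

\begin{lemma}\label{lem:upper}
For $i<j$,
\[
\P_V(S_j\ge S_i)\le2^i\sqrt{V_j/V_i}\prod_{l\ne i,j}\psi_{V_j,V_i}(V_l)\enspace.
\]
\end{lemma}

\begin{proof}
Put $x=V_j$, $y=V_i$, $\rho=x/y\le1$ and $\Delta=S_i-S_j$. We have $\P_V(\Delta\le0)\le\E_V[\rho^{\Delta/2}]$, and this expectation factorizes over the matches. The match between $i$ and $j$ contributes $2\sqrt{xy}/(x+y)\le2\sqrt\rho$. The two matches against a third player of strength $z$ contribute
\[
\frac{(\sqrt{xy}+z)^2}{(y+z)(x+z)}=1-(1-\sqrt\rho)^2\,\frac y{y+z}\,\frac z{x+z}\enspace.
\]
If $z\le y$, this is at most $\psi_{x,y}(z)$, because $1-\sqrt\rho\ge(1-\rho)/2$, $y/(y+z)\ge1/2$ and $z/(x+z)\ge(1\wedge z/x)/2$. If $z>y$, it is at most $1\le2\psi_{x,y}(z)$. The second case concerns at most $i-1$ players.
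\end{proof}

The next lemma shows that the tournament cannot separate two players when their normalized gap
\[
\gamma_{i,j}=\Big(\frac{V_i}{V_j}-1\Big)\sqrt{H_N(V_j)}
\]
is small.

\begin{lemma}\label{lem:lower}
For $i<j$,
\begin{equation}\label{eq:swap}
0\le\P_V(R_N=i)-\P_V(R_N=j)\le3\gamma_{i,j}\enspace.
\end{equation}
Moreover, for every $K\ge0$ there is $p(K)>0$, depending only on $K$, such that $\gamma_{i,j}\le K$ implies $\P_V(S_j>S_i)\ge p(K)$.
\end{lemma}

\begin{proof}
Keep the notation $x,y,\rho,\Delta$, and write $\gamma=\gamma_{i,j}$ and $H=H_N(x)\ge1$. We have
\[
0\le\E_V[\Delta]=\sum_{l=1}^N\frac{(y-x)V_l}{(y+V_l)(x+V_l)}\le(1-\rho)H\enspace,
\]
and the variances of $S_i$ and $S_j$ are at most $\sum_lV_l/(x+V_l)\le H$. Hence $\E_V|\Delta|\le(1-\rho)H+2\sqrt H$. Both $1-\rho$ and $\log(1/\rho)$ are at most $1/\rho-1$, so
\begin{equation}\label{eq:L1}
\log(1/\rho)\,\E_V|\Delta|\le\gamma^2+2\gamma\enspace.
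\end{equation}

An outcome of the whole tournament has probability $\prod_lV_l^{S_l}/\prod_{l<l'}(V_l+V_{l'})$. Exchanging the names $i$ and $j$ is an involution on outcomes, and it multiplies this probability by $\rho^\Delta$. Therefore
\begin{equation}\label{eq:exchange}
\P_V(R_N=j)=\E_V[\rho^\Delta;R_N=i],\qquad\P_V(\Delta<0)=\E_V[\rho^\Delta;\Delta>0]\enspace.
\end{equation}
On $\{R_N=i\}$ we have $\Delta\ge0$, so $0\le1-\rho^\Delta\le\Delta\log(1/\rho)$. By \eqref{eq:L1}, the difference in \eqref{eq:swap} lies between $0$ and $1\wedge(\gamma^2+2\gamma)\le3\gamma$.

Assume now that $\gamma\le K$, so that $y/x\le1+K$. Given all the matches except the one between $i$ and $j$, the variable $\Delta$ takes two distinct values, each with probability at least $1/(2+K)$. Thus $\P_V(\Delta\ne0)\ge1/(2+K)$. By \eqref{eq:exchange}, $w=\P_V(\Delta>0)$ is at least $\P_V(\Delta<0)$, so $w\ge1/(4+2K)$. Jensen's inequality conditionally on $\{\Delta>0\}$, with \eqref{eq:L1} and \eqref{eq:exchange}, gives
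\[
\P_V(\Delta<0)\ge w\,e^{-(K^2+2K)/w}\ge\frac{e^{-(4+2K)(K^2+2K)}}{4+2K}\enspace.\qedhere
\]
\end{proof}

\subsection{Construction and estimation of $\Lambda_n$}

Define
\[
\Lambda_n=n^2\iint_{x\le y}\sqrt{x/y}\;e^{-nD(x,y)/32}\,\mu(dx)\mu(dy)\enspace.
\]

\begin{lemma}\label{lem:block}
For $n>k\ge1$, $\ \E\big[\max_{n\le N\le2n}\P_V(O_{N,k}^c)\big]\le C2^k\Lambda_n$.
\end{lemma}

\begin{proof}
On $O_{N,k}^c$, there are $i\le k$ and $j>i$ with $S_j\ge S_i$. Apply Lemma~\ref{lem:upper} and return to the unsorted sample. Since $\psi\le1$, we get for every $N\in[n,2n]$
\[
\P_V(O_{N,k}^c)\le2^k\sum_{\substack{a,b\le2n\\a\ne b}}\Ind{U_a\le U_b}\sqrt{U_a/U_b}\prod_{\substack{l\le n\\l\ne a,b}}\psi_{U_a,U_b}(U_l)\enspace.
\]
The right side does not depend on $N$. Given $(U_a,U_b)=(x,y)$, the product has expectation at most $(1-D(x,y)/16)^{n-2}\le e^{1/4}e^{-nD(x,y)/16}$.
\end{proof}

We now introduce the grid. Suppose that $c\in(0,1]$ and $x_0\in(0,x^*)$ satisfy
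\begin{equation}\label{eq:gridhyp}
Q\big(x+cx\delta(x)\big)\ge\frac c2\,Q(x)\qquad\text{for all }x\in[x_0,x^*)\enspace.
\end{equation}
This is implied by \eqref{T}. Under \eqref{W}, it holds with $c=1$ for $x_0$ close enough to $x^*$. For $m\ge0$, put
\begin{gather*}
\delta_m=\delta(x_m),\qquad x_{m+1}=x_m(1+c\delta_m),\qquad\Cc_m=(x_m,x_{m+1}]\enspace,\\
Q_m=Q(x_m),\qquad\epsilon_m=1-Q_{m+1}/Q_m\enspace.
\end{gather*}
By \eqref{eq:gridhyp}, every $Q_m$ is positive, so $x_m<x^*$. Either $x_m\to\infty$, or $(x_m)$ converges, in which case $Q_m\le\delta_m^2\to0$. In both cases $Q_m\to0$ and $x_m\uparrow x^*$. Hence $(0,x_0]$ and the cells $\Cc_m$ carry all the mass of $\mu$, and $\mu(\Cc_m)=\epsilon_mQ_m$. When $c=1$, we have $\epsilon_m=\epsilon(x_m)$ in the notation \eqref{eq:eps}.

\begin{lemma}\label{lem:grid}
Assume \eqref{eq:gridhyp}. Then:
\begin{enumerate}
\item[(i)] $\P(U\ge x)\le CD(x,y)$ for all $0<x\le y<x^*$;
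\item[(ii)] $\sup_n\Lambda_n<\infty$;
\item[(iii)] if $\epsilon_m\to0$, then $\Lambda_n\to0$;
\item[(iv)] if $\sum_m\epsilon_m^2<\infty$, then $\sum_r\Lambda_{2^r}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<x\le y<x^*$. If $x\le x_0$, then, according to whether $y\le x_1$ or not,
\begin{equation}\label{eq:D0}
D(x,y)\ge\min\big\{Q_1,\ (1-x_0/x_1)^2M(x_0)\big\}>0\enspace.
\end{equation}
Otherwise $x\in\Cc_m$ and $y\in\Cc_{m+d}$ for some $m,d\ge0$. We claim that
\begin{equation}\label{eq:D1}
D(x,y)\ge\frac{c^3}8\,Q_m\qquad\text{and}\qquad\sqrt{\frac xy}\,\frac{Q_{m+d}}{D(x,y)}\le\frac C{(1+d)^2}\enspace.
\end{equation}
If $d\le1$, both bounds follow from $D(x,y)\ge Q_{m+2}\ge c^2Q_m/4$. Let $d\ge2$. Then $1-x/y\ge1-x_{m+1}/x_{m+2}\ge c\delta_{m+1}/2$ and $M(x)\ge M(x_{m+1})$. So $D(x,y)\ge c^2Q_{m+1}/4$, which gives the first bound.

For the second, set $a=\sqrt{Q_{m+d}/M(x)}$ and $t=\log(y/x)$. Since $Q$ and $M$ are non-increasing, $a\le\delta_l\le1$ for $m+1\le l\le m+d-1$. Hence
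\[
t\ge\log\frac{x_{m+d}}{x_{m+1}}\ge(d-1)\log(1+ca)\ge\frac{(d-1)ca}2\enspace,
\]
and consequently
\[
\sqrt{\frac xy}\,\frac{Q_{m+d}}{D(x,y)}\le\frac{a^2e^{-t/2}}{(1-e^{-t})^2}\le\frac4{c^2(d-1)^2}\,\frac{t^2e^{-t/2}}{(1-e^{-t})^2}\enspace.
\]
The last fraction is bounded on $(0,\infty)$, so \eqref{eq:D1} is proved. Since $\P(U\ge x)\le Q_m$ for $x\in\Cc_m$, statement (i) follows from \eqref{eq:D0} and \eqref{eq:D1}.

Next, use $ne^{-nD/32}\le64D^{-1}e^{-nD/64}$ on each product $\Cc_m\times\Cc_{m+d}$, whose mass is $\epsilon_m\epsilon_{m+d}Q_mQ_{m+d}$. By \eqref{eq:D0} and \eqref{eq:D1}, there is $\eta>0$ such that
\begin{equation}\label{eq:master}
\Lambda_n\le n^2e^{-\eta n}+C\sum_{m\ge0}\epsilon_m\,nQ_me^{-\eta nQ_m}\sum_{d\ge0}\frac{\epsilon_{m+d}}{(1+d)^2}\enspace.
\end{equation}
Since $\epsilon_mQ_m=Q_m-Q_{m+1}$,
\[
\sum_{m\ge0}\epsilon_m\,nQ_me^{-\eta nQ_m}\le\int_0^1ne^{-\eta nq}\,dq\le\frac1\eta\enspace.
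\]
This gives (ii). For fixed $m$, the $m$-th term in \eqref{eq:master} tends to $0$ as $n\to\infty$. Thus $\limsup_n\Lambda_n\le C\sup_{l\ge m_0}\epsilon_l$ for every $m_0$, which gives (iii). Finally, $\sum_{r\ge0}2^rq\,e^{-\eta2^rq}$ is bounded uniformly in $q>0$. By \eqref{eq:master} and the Cauchy-Schwarz inequality,
\[
\sum_{r\ge0}\Lambda_{2^r}\le C+C\sum_{d\ge0}\frac1{(1+d)^2}\sum_{m\ge0}\epsilon_m\epsilon_{m+d}\le C+C\sum_{m\ge0}\epsilon_m^2\enspace.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:annealed}}

Under \eqref{W}, the grid with $c=1$ satisfies $\epsilon_m\to0$. Lemmas~\ref{lem:block} and \ref{lem:grid}(iii) then give (b). Clearly (b) implies (c), and (c) implies (d). It remains to show that (d) fails when \eqref{W} fails.

If $\mu$ has an atom at $x^*$, then $\gamma_{1,2}=0$ with probability tending to $1$, and (d) fails by Lemma~\ref{lem:lower}. Otherwise $Q(x)\to0$ as $x\uparrow x^*$. There are then $\eta>0$ and points $x$ tending to $x^*$ such that $\epsilon(x)\ge\eta$ and $q=Q(x)\le1/2$. For such a point, take $N=\lfloor1/q\rfloor+2$. Let $A$ be the event that two of $U_1,\dots,U_N$ lie in $(x,x+x\delta(x)]$ and all the others lie in $(0,x]$. Then
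\[
\P(A)\ge\binom N2\eta^2q^2(1-q)^{1/q}\ge\frac{\eta^2}8\enspace.
\]
Conditioning on $U\le x$ can only decrease the mean of $1\wedge U/x$, so
\[
\E[H_N(x)\mid A]\le2+(N-2)M(x)\le3\delta(x)^{-2}\enspace.
\]
Given $A$, the bound $H_N(x)\le9\delta(x)^{-2}$ therefore has probability at least $2/3$, and it implies $\gamma_{1,2}\le\delta(x)\sqrt{H_N(x)}\le3$. Lemma~\ref{lem:lower} gives $\P(S_2>S_1)\ge p(3)\eta^2/12$ for arbitrarily large $N$. Hence (d) fails.\qed

\subsection{Conclusion of the proof of Theorem \ref{thm:quenched}}

We first convert the integral test into a series.

\begin{lemma}\label{lem:series}
If $I<\infty$, then \eqref{W} holds. Under \eqref{W}, build the grid with $c=1$ and with $x_0$ such that $\epsilon\le1/4$ on $[x_0,x^*)$. Then $I<\infty$ if and only if $\sum_m\epsilon_m^2<\infty$.
\end{lemma}

\begin{proof}
For $0<x<x^*$, let $I(x)$ be the contribution to $I$ of the event $\{x<U\le x+x\delta(x)\}$. We claim that, for every $\mu$,
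\begin{equation}\label{eq:Ilow}
I(x)\ge\epsilon(x)^2/32\enspace.
\end{equation}
The half-line $\{z:\P(U\ge z)<Q(x)/2\}$ has mass at most $Q(x)/2$. Removing it from $(x,x+x\delta(x)]$ leaves an interval of mass at least $(\epsilon(x)\wedge\frac12)Q(x)\ge\epsilon(x)Q(x)/2$. That interval contains a set $B$ of diameter at most $x\delta(x)/2$ with $\mu(B)\ge\epsilon(x)Q(x)/4$. If $z<z'$ belong to $B$, then $Q(z)\ge\P(U\ge z')\ge Q(x)/2$, and so $z\delta(z)\ge x\delta(x)/\sqrt2\ge z'-z$. Consequently
\[
I(x)\ge\frac{\P(U\in B,\ U'\in B,\ U\le U')}{Q(x)^2}\ge\frac{\mu(B)^2}{2Q(x)^2}\enspace,
\]
which proves \eqref{eq:Ilow}.

If $I<\infty$, there is no atom at $x^*$, so $I(x)\to0$ as $x\uparrow x^*$ by dominated convergence. Then \eqref{eq:Ilow} gives \eqref{W}, and also $\sum_m\epsilon_m^2\le32I$.

For the converse, note that $Q_{m+2}\ge Q_m/2$, so $\delta_{m+1}$ and $\delta_{m+2}$ are at least $\delta_m/\sqrt2$. If $z\in\Cc_m$, then $z\le2x_m$, so $M(z)\ge M(x_m)/2$ and $\delta(z)\le\sqrt2\delta_m$. It follows that
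\[
z+z\delta(z)\le x_{m+1}(1+\delta_{m+1})(1+\delta_{m+2})=x_{m+3}\enspace.
\]
Therefore
\[
I(x_m)\le\frac{\epsilon_mQ_m(Q_m-Q_{m+3})}{Q_{m+1}^2}\le2\epsilon_m(\epsilon_m+\epsilon_{m+1}+\epsilon_{m+2})\enspace,
\]
and $I\le Q_0^{-2}+6\sum_m\epsilon_m^2$.
\end{proof}

Assume $I<\infty$. By Lemmas~\ref{lem:block}, \ref{lem:grid}(iv) and \ref{lem:series}, the series
\[
\sum_{r:\,2^r>k}\ \max_{2^r\le N\le2^{r+1}}\P_V(O_{N,k}^c)
\]
has finite expectation. Its terms thus tend to $0$ almost surely, which is the first assertion.

Assume now $I=\infty$. The event $\mathcal E=\{\P_V(S_2>S_1)\to0\}$ is invariant under finite permutations of $(U_i)$. By the Hewitt-Savage zero-one law, it suffices to prove $\P(\mathcal E)<1$. If \eqref{W} fails, this follows from Theorem~\ref{thm:annealed} and dominated convergence. So assume \eqref{W}, and take the grid of Lemma~\ref{lem:series}, for which $\sum_m\epsilon_m^2=\infty$.

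Let $\tau_m$ be the second index $i$ such that $U_i>x_m$. Almost surely, every $\tau_m$ is finite and $\tau_m\to\infty$. Define
\begin{align*}
A_m&=\{\text{the first two terms of $(U_i)$ that exceed $x_m$ lie in }\Cc_m\}\enspace,\\
B_m&=\{H_{\tau_m}(x_m)\le4\delta_m^{-2}\}\enspace.
\end{align*}
Wald's identity gives $\E[H_{\tau_m}(x_m)]=2M(x_m)/Q_m=2\delta_m^{-2}$, so $\P(B_m)\ge1/2$. The event $B_m$ is determined by the sequence $(U_i\wedge x_m,\Ind{U_i>x_m})_{i\ge1}$. Given that sequence, the terms exceeding $x_m$ are i.i.d.\ with the law of $U$ given $U>x_m$. Hence $\P(A_m)=\epsilon_m^2$ and $\P(A_m\cap B_m)\ge\epsilon_m^2/2$.

Let $l>m$. On $A_m$, no term up to time $\tau_m$ exceeds $x_l$. The strong Markov property at $\tau_m$ gives $\P(A_m\cap A_l)=\epsilon_m^2\epsilon_l^2$. By Theorem~\ref{thm:KS}, the events $A_m\cap B_m$ occur infinitely often with probability at least $1/4$. On $A_m\cap B_m$, the tournament with $N=\tau_m$ players has $V_1,V_2\in\Cc_m$ and $\gamma_{1,2}\le2$, so $\P_V(S_2>S_1)\ge p(2)$ by Lemma~\ref{lem:lower}. Thus $\P(\mathcal E)\le3/4$.\qed

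\subsection{Conclusion of the proof of Theorem \ref{thm:tight}}

Assume \eqref{T} and let $N\ge3$. If $R_N=j\ge2$, then $S_j\ge S_1$. Moreover $j\le2+\#\{l\ne1,j:V_l\ge V_j\}$. We apply Lemma~\ref{lem:upper} and average as in Lemma~\ref{lem:block}, bounding by $1$ the factor $\psi$ of the player $l$ being counted. This gives
\[
\E[R_N]\le1+2N^2\iint_{x\le y}\sqrt{\frac xy}\,\big(2+N\P(U\ge x)\big)\Big(1-\frac{D(x,y)}{16}\Big)^{N-3}\mu(dx)\mu(dy).
\]
By Lemma~\ref{lem:grid}(i), the right side is at most $1+C\Lambda_N$, which is bounded by Lemma~\ref{lem:grid}(ii). So (a) implies (b). Markov's inequality shows that (b) implies (c). By \eqref{eq:swap}, $\P(R_N=1)\ge\P(R_N\le k)/k$ for every $k$, so (c) implies (d).

Suppose finally that (a) fails. Fix an integer $L\ge2$ and let $c=L^{-2}$. There is $x\in(0,x^*)$ such that $y=x+cx\delta(x)$ satisfies $Q(y)<cQ(x)$. Take $N=\lceil2L/Q(x)\rceil$, so that $N\ge2L$ and $2L\le NQ(x)\le3L$. Chebyshev's inequality for the number of strengths above $x$ gives $\P(V_L\le x)\le2/L$. Also $\P(V_1>y)\le NQ(y)\le3/L$. Outside these two events, \eqref{eq:swap} gives
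\[
\P_V(R_N=1)\le\P_V(R_N=L)+3\gamma_{1,L}\le\frac1L+3c\,\delta(x)\sqrt{H_N(x)}\enspace.
\]
Since $\delta(x)^2\E[H_N(x)]=NQ(x)\le3L$, we obtain
\[
\P(R_N=1)\le\frac6L+\frac{3\sqrt{3L}}{L^2}\le\frac{10}L\enspace.
\]
As $L$ is arbitrary and $N\ge2L$, (d) fails.\qed

\subsection{Proof of Corollary \ref{cor:convex}}

Let $f=Q^{1/2-\beta}$, $\nu=1/(1-2\beta)>1$ and $g=\sqrt Q=f^\nu$. Both $f$ and $g$ are convex and non-increasing on $[a_0,\infty)$, and primes denote right derivatives. On $(a_0,\infty)$, the measure $\mu$ has density $2g|g'|$. For $a_0<x<x^*$, convexity gives
\begin{equation}\label{eq:convex1}
\epsilon(x)\le2\,\frac{g(x)-g(x+x\delta(x))}{g(x)}\le\frac{2x|g'(x)|}{\sqrt{M(x)}}\enspace.
\end{equation}
Since $|f'|$ is non-increasing, we have for $a_0<a<x^*$
\[
\int_a^{x^*}\frac{g'^2}g=\nu^2\int_a^{x^*}f^{\nu-2}f'^2\le\frac{\nu^2}{\nu-1}|f'(a)|f(a)^{\nu-1}=\frac{|g'(a)|}{2\beta}\enspace.
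\]
Hence, for finite $b\in(a,x^*]$, the contribution of $\{a<U\le b\}$ to $I$ is
\begin{equation}\label{eq:convex2}
\int_a^b\frac\epsilon Q\,d\mu\le\frac{4b}{\sqrt{M(b)}}\int_a^b\frac{g'^2}g\le\frac{2b\,|g'(a)|}{\beta\sqrt{M(b)}}\enspace.
\end{equation}
The contribution of $\{U\le a\}$ is at most $Q(a)^{-2}$. If $x^*<\infty$, the choice $b=x^*$ shows that $I<\infty$, and \eqref{W} follows from Lemma~\ref{lem:series}.

Let $x^*=\infty$. For large $x$, we have $x|g'(x)|\le2g(x/2)$ and $M(x)\ge M(1)/x$. Then \eqref{eq:convex1} gives $\epsilon(x)\le C\sqrt{xQ(x/2)}$, which tends to $0$ when $\E[U]<\infty$. Applying \eqref{eq:convex2} to the intervals $(2^{r+1},2^{r+2}]$ for large $r$, we get
\[
I\le C+C\sum_{r\ge1}\sqrt{2^rQ(2^r)}\le C+C\Big(\sum_{r\ge1}r^{-\kappa}\Big)^{1/2}\Big(\sum_{r\ge1}r^\kappa2^rQ(2^r)\Big)^{1/2}\enspace.
\]
Both series converge when $\kappa>1$ and $\E[U\log^\kappa(1+U)]<\infty$.\qed

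\section{Proof of Theorem \ref{thm:law}}\label{sec:law}

We first compute the probability that a given score exceeds $u_N(s)$. We then split the players into two arbitrary groups and show that the two best scores are asymptotically independent Gumbel variables. This identifies the probability that the winner belongs to a given group. The Poisson approximation is obtained by factorial moments, as is classical for the maximum degree of a random graph \cite{Bol}.

Throughout the section, \eqref{A} holds and we write
\[
\theta=1-\frac\alpha2,\qquad G=\sigma_N(1-U),\qquad g_i=\sigma_N(1-V_i),\qquad J_N=\{i:g_i<\log N\}\enspace.
\]

\subsection{Tails of the scores}

By \eqref{A}, both $N\P(G<1)$ and $N\P(G<\log N)$ equal $N^{\theta+o(1)}$. For $t\ge0$,
\[
N\P(G<1)\bPhi(t+1)\le N\E[\bPhi(t+G)]\le N\P(G<\log N)\bPhi(t)+N\bPhi(\log N)\enspace.
\]
At $t=\sqrt{2a\log N}$, with $a>0$ fixed, both bounds are $N^{\theta-a+o(1)}$. Hence $t_N^2\sim2\theta\log N$ and $\bPhi(t_N)=N^{-\theta+o(1)}$. Apply Lemma~\ref{lem:bern} to $\bPhi(t_N+G)$ and to $\Ind{G<\log N}/(N\P(G<\log N))$. It shows that, almost surely,
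\begin{equation}\label{eq:env}
\sum_{i=1}^N\pi_N(i)\to1\qquad\text{and}\qquad|J_N|=N^{\theta+o(1)}\enspace.
\end{equation}

Let $F_N(v)=\sum_jv/(v+V_j)$. Under $\P_V$, an extra player of strength $v$ has a score with mean $F_N(v)$ and variance $vF_N'(v)$. The score $S_i$ has mean $F_N(V_i)-1/2$ and variance $V_iF_N'(V_i)-1/4$. By Hoeffding's inequality and the Borel-Cantelli lemma, almost surely $F_N'(1)=\sigma_N^2+O(\sqrt N\log N)$. Also $F_N(1)=m_N$, and $|F_N''|\le8N$ on $[1/2,\infty)$. So almost surely, uniformly over $v=1-g/\sigma_N$ with $|g|\le\log N$,
\begin{equation}\label{eq:moments}
F_N(v)=m_N-g\sigma_N+O(\log^2N),\qquad\sqrt{vF_N'(v)}=\sigma_N+O(\log N)\enspace.
\end{equation}

\begin{lemma}\label{lem:tails}
Fix an environment satisfying \eqref{eq:env} and \eqref{eq:moments}, and put $p_i(s)=\bPhi(t_N+s/t_N+g_i)$. For all fixed $s,b\in\R$:
\begin{enumerate}
\item[(i)] $\sum_{i\notin J_N}\big(\P_V(S_i>u_N(s))+p_i(s)\big)\to0$;
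\item[(ii)] $\P_V(S_i>u_N(s)+b)=(1+o(1))p_i(s)$, uniformly in $i\in J_N$;
\item[(iii)] $\sum_{i=1}^N|p_i(s)-e^{-s}\pi_N(i)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be large and $i\notin J_N$. Since $F_N$ is increasing, \eqref{eq:moments} gives $\E_V[S_i]\le m_N-\frac12\sigma_N\log N$. By Hoeffding's inequality, $\P_V(S_i>u_N(s))\le e^{-(\vartheta/2)\log^2N}$. Also $p_i(s)\le\bPhi(\log N)$. This proves (i).

For $i\in J_N$, \eqref{eq:moments} shows that $u_N(s)+b$ exceeds the mean of $S_i$ by
\[
t_N+s/t_N+g_i+O(N^{-1/2}\log^2N)
\]
standard deviations. This number tends to infinity and is $O(\log N)$, while the standard deviation is of order $\sqrt N$. So (ii) follows from Theorem~\ref{thm:CF} and \eqref{eq:gauss}.

For (iii), note that $\pi_N(i)=p_i(0)$, so the indices outside $J_N$ are negligible by (i). Fix $\eta>0$. The indices in $J_N$ with $g_i>\eta t_N$ contribute at most
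\[
(1+e^{-s})\,|J_N|\,\bPhi\big((1+\eta)t_N-1\big)=N^{\theta-(1+\eta)^2\theta+o(1)}\to0\enspace.
\]
If $g_i\le\eta t_N$, then \eqref{eq:gauss} gives $|\log(p_i(s)/\pi_N(i))+s|\le\eta|s|+o(1)$, uniformly in $i$. By \eqref{eq:env}, the upper limit of the sum in (iii) is at most $e^{-s}(e^{\eta|s|}-1)$. We conclude by letting $\eta\to0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:law}}

\emph{Parts (a) and (b).} Fix an environment as in Lemma~\ref{lem:tails}, and write $\pi_N(A)=\sum_{i\in A}\pi_N(i)$. Let $A_N\subset\{1,\dots,N\}$ be arbitrary sets, and pass to a subsequence along which $\pi_N(A_N)$ tends to some $a\in[0,1]$. Given $s,s'\in\R$, put $s_i=s$ for $i\in A_N$ and $s_i=s'$ otherwise. Define
\[
W=\sum_{i\in J_N}\Ind{S_i>u_N(s_i)},\qquad\lambda=ae^{-s}+(1-a)e^{-s'}\enspace.
\]
Lemma~\ref{lem:tails} gives $\sum_{i\in J_N}p_i(s_i)\to\lambda$, and clearly $\max_ip_i(s_i)\to0$.

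Fix $k$ and let $B\subset J_N$ have $k$ elements. For $i\in B$, let $S_i'$ count the victories of $i$ against players outside $B$. These variables are independent and $S_i-k\le S_i'\le S_i$. Thus
\begin{align*}
\prod_{i\in B}\P_V(S_i>u_N(s_i)+k)&\le\P_V\big(S_i>u_N(s_i)\text{ for all }i\in B\big)\\
&\le\prod_{i\in B}\P_V(S_i>u_N(s_i)-k)\enspace.
\end{align*}
By Lemma~\ref{lem:tails}(ii), both products equal $(1+o(1))\prod_{i\in B}p_i(s_i)$, uniformly in $B$. The $k$-th factorial moment of $W$ therefore tends to $\lambda^k$, and $W$ converges in law to a Poisson variable with mean $\lambda$. With Lemma~\ref{lem:tails}(i), this yields
\begin{equation}\label{eq:joint}
\P_V\Big(\max_{i\in A_N}S_i\le u_N(s),\ \max_{i\notin A_N}S_i\le u_N(s')\Big)\to e^{-ae^{-s}-(1-a)e^{-s'}}\enspace.
\end{equation}
Taking $A_N=\{1,\dots,N\}$ proves (b).

Write the two maxima in \eqref{eq:joint} as $u_N(Y_N)$ and $u_N(Y_N')$, with $\max\emptyset=-\infty$. Then $(e^{-Y_N},e^{-Y_N'})$ converges in law, in $[0,\infty]^2$, to a pair of independent exponential variables with rates $a$ and $1-a$ (rate $0$ meaning the value $\infty$). These two variables are almost surely distinct, and the first is the smaller one with probability $a$. Since the sets $A_N$ were arbitrary, the subsequence principle gives
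\begin{gather*}
\max_A\big|\P_V(R_N\in A)-\pi_N(A)\big|\to0\enspace,\\
\max_A\P_V(\text{both $A$ and $A^c$ contain a winner})\to0\enspace.
\end{gather*}
The first line gives the convergence of the sum in (a). A uniformly random subset $A$ splits any given set of at least two players with probability at least $1/2$. Averaging the second line over $A$ thus shows that the winner is unique with probability tending to $1$.

\medskip
\emph{Part (c).} Center all scores by $m_N+\sigma_Nt_N$ and divide them by $\sigma_N$. By \eqref{eq:moments} with $g=-(t_N+z)$ and Lindeberg's theorem, the normalized score of the extra player converges in law to $\mathcal N(z,1)$. This player changes every other score by at most $1$. By (b), the best normalized score of the others therefore tends to $0$ in probability. Hence the probability that the extra player wins tends to $\Phi(z)$.

\medskip
\emph{Part (d).} Let $b_N=1/(\sigma_Nt_N)$, $Y=t_NG=(1-U)/b_N$ and $q_N=Q(1-b_N)$. Regular variation gives $Nq_N\sim r_N$ and $\P(Y<y)/q_N\to y^\alpha$ for every $y>0$. It also gives $Q(1-2u)\le CQ(1-u)$ for all $u>0$, so that $\P(Y<2^l)\le C^lq_N$ for all $l\ge0$. By \eqref{eq:gauss}, the functions
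\[
\phi_N(y)=\bPhi(t_N+y/t_N)/\bPhi(t_N)
\]
are at most $e^{-y}$ and converge to $e^{-y}$ locally uniformly on $[0,\infty)$. It follows that
\[
\frac{\E[\phi_N(Y);Y<y]}{q_N}\to\int_0^y\alpha w^{\alpha-1}e^{-w}\,dw\qquad\text{for every }y\in(0,\infty]\enspace.
\]
Divide by the same relation for $y=\infty$, and recall that $N\bPhi(t_N)\E[\phi_N(Y)]=1$. We get
\[
N\,\E[\bPhi(t_N+G);Y<y]\to\P(\Gamma_\alpha\le y)\enspace.
\]
The players with $1-V_i<yb_N$ form an initial segment $\{1,\dots,k_N(y)\}$. Since $r_N=N^{\theta+o(1)}$, Lemma~\ref{lem:bern} applies to $\Ind{Y<y}/r_N$ and to $\bPhi(t_N+G)\Ind{Y<y}$. So almost surely, for every rational $y>0$,
\[
\frac{k_N(y)}{r_N}\to y^\alpha\qquad\text{and}\qquad\sum_{i\le k_N(y)}\pi_N(i)\to\P(\Gamma_\alpha\le y)\enspace.
\]
By (a), $\P_V(R_N\le k_N(y))\to\P(\Gamma_\alpha\le y)$. The law of $\Gamma_\alpha$ is continuous, so (d) follows by monotonicity.\qed

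\appendix
\section*{\large Appendix}

The hazard rate of the standard normal law at $x>0$ lies between $x$ and $x+1/x$. Integrating it gives, for $x\ge2$,
\begin{equation}\label{eq:gauss}
\begin{aligned}
\log\frac{\bPhi(x+h)}{\bPhi(x)}&=-xh+O\Big(h^2+\frac{|h|}x\Big)&&\text{if }|h|\le1\enspace,\\
\log\frac{\bPhi(x+h)}{\bPhi(x)}&\le-xh&&\text{if }h\ge0\enspace.
\end{aligned}
\end{equation}

Sums over the environment are controlled by the following fact.

\begin{lemma}\label{lem:bern}
Let $f_N$ be deterministic functions such that $N\E[f_N(U)]$ is bounded and $0\le f_N(U)\le N^{-\eta}$ for some $\eta>0$ and all large $N$. Then $\sum_{i\le N}f_N(U_i)-N\E[f_N(U)]\to0$ almost surely.
\end{lemma}

\begin{proof}
The sum has variance $O(N^{-\eta})$. By Bernstein's inequality, a deviation larger than a fixed $h>0$ has probability at most $2e^{-c_hN^\eta}$ with $c_h>0$. This is summable in $N$.
\end{proof}

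We end with two classical theorems. The first is due to Kochen and Stone \cite{KS}.

\begin{theorem}\label{thm:KS}
If the events $E_m$ satisfy $\sum_m\P(E_m)=\infty$, then
\[
\P(E_m\text{ infinitely often})\ge\limsup_{n\to\infty}\frac{\big(\sum_{m\le n}\P(E_m)\big)^2}{\sum_{l,m\le n}\P(E_l\cap E_m)}\enspace.
\]
\end{theorem}

The second is a special case of Feller's extension \cite{Fel} of Cram\'er's theorem to bounded summands with different laws.

\begin{theorem}\label{thm:CF}
There are absolute constants $c_0,C_0>0$ with the following property. If $S$ is a sum of independent Bernoulli variables with $\mathrm{Var}(S)=\sigma^2$, then for $1\le x\le c_0\sigma^{1/3}$,
\[
\left|\frac{\P(S-\E[S]>x\sigma)}{\bPhi(x)}-1\right|\le\frac{C_0x^3}\sigma\enspace.
\]
\end{theorem}

\end{document}
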